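\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notation}{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\xx}{\mathcal{X}}
\newcommand{\xbar}{\overline{\mathcal{X}}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qp}{q_{\mathfrak{p}}}
\newcommand{\kp}{\kappa_{\mathfrak{p}}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\ql}{\mathbb{Q}_{\ell}}
\newcommand{\ok}{\mathcal{O}_k}
\newcommand{\bb}{\mathcal{B}}
\newcommand{\Ltr}{L_{\mathrm{tr}}}
\newcommand{\Nm}{\mathrm{N}}
\DeclareMathOperator{\ns}{NS}
\DeclareMathOperator{\mw}{MW}
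\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator*{\ord}{ord}

\begin{document}

\title[The rank of Jacobians without the Tate conjecture]{On the rank of Jacobians over function fields, without the Tate conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hindry and Pacheco proved Nagao's formula for the rank of a Jacobian over a function field under three hypotheses on the function $L_2$ of the associated surface: the Tate conjecture, continuation to the line $\Re(s)=2$, and non-vanishing on that line. For elliptic and hyperelliptic fibrations, we show that meromorphic continuation alone suffices, for all quadratic twists but at most $(b_2-\rho)^2$. In any family of fibrations over an open subset of affine space, with no fixed transcendental part, we show that automorphy alone suffices for almost all members. In both cases the Tate conjecture and the non-vanishing become conclusions. We also prove unconditional approximate forms of the formula.

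\par\bigskip
\noindent\textsc{R\'esum\'e.} La formule de Nagao et la conjecture de Tate r\'esultent du seul prolongement m\'eromorphe de $L_2$ pour toutes les tordues quadratiques d'une fibration hyperelliptique, sauf un nombre born\'e. Elles r\'esultent de la seule automorphie pour presque tous les membres d'une famille sans partie transcendante fixe.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a number field of degree $n$. A \emph{fibration} over $k$ is a morphism $f:\xx\to C$ from a surface to a curve, both smooth, projective and geometrically connected, whose generic fibre $X$ is a geometrically connected curve of genus $g\geq1$ over $K=k(C)$. Let $(\tau,B)$ be the $K/k$-trace of the Jacobian $J_X$, and write $r(\xx)$ for the rank of the Lang--N\'eron group $J_X(K)/\tau B(k)$. Nagao's conjecture computes $r(\xx)$ by counting points on the fibres of $f$. It is known to follow from a conjecture on algebraic cycles together with analytic hypotheses. We shall see that, for almost all fibrations, analytic hypotheses are enough.

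Let $S$ be a finite set of primes of $k$ outside which $f$ has good reduction. For $\pp\notin S$, with residue field $\kp$ of cardinality $\qp$, let $a_\pp(\cdot)$ denote the trace of the geometric Frobenius $F_\pp$ on $H^1$. Following Hindry and Pacheco \cite{HP}, put
\[
A_\pp^*(\xx)=\frac1{\qp}\sum_{c\in C(\kp)}a_\pp(\xx_{\pp,c})-a_\pp(B),
\qquad
M(\xx,T)=\frac1T\sum_{\substack{\pp\notin S\\ \qp\le T}}-A_\pp^*(\xx)\log\qp .
\]
The analytic and Tauberian forms of Nagao's conjecture are
\begin{gather}
\lim_{s\to1^+}(s-1)\sum_{\pp\notin S}-A_\pp^*(\xx)\frac{\log\qp}{\qp^s}=r(\xx),\label{An}\\
\lim_{T\to\infty}M(\xx,T)=r(\xx).\label{Taub}
\end{gather}

\begin{notation}
We fix an embedding $\bar k\subset\cc$, and write $G_k=\mathrm{Gal}(\bar k/k)$ and $\xbar=\xx\times_k\bar k$. The function $L_2(\xx,s)$ is the Euler product attached to $H^2(\xbar,\ql)$, taken over the primes of good reduction of $\xx$. We put $\nu(\xx)=b_2(\xbar)-\rk\ns(\xbar)$. The trivial character counts as a quadratic character.
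\end{notation}

\begin{conjecture}[Tate \cite{Ta}]\label{conjT}
The function $L_2(\xx,s)$ has a pole of order $\rk\ns(\xbar)^{G_k}$ at $s=2$.
\end{conjecture}

The main theorem of \cite{HP} (Th\'eor\`eme 1.3) says that Conjecture \ref{conjT} implies \eqref{An}. It gives \eqref{Taub} if, in addition, $L_2(\xx,s)$ continues analytically to the rest of the line $\Re(s)=2$ and does not vanish there.

Our first theorem removes both the Tate conjecture and the non-vanishing, and weakens analytic to meromorphic continuation. Call an involution $\sigma$ of $\xx/k$ \emph{odd} if it covers an automorphism of $C$, possibly the identity, and acts by $-1$ on $H^0(\xx,\Omega^2)$. The minimal regular model of every elliptic or hyperelliptic curve over $K$ has one. A quadratic character $\chi$ of $G_k$ then defines a twisted fibration $\xx^\chi\to C^\chi$.

\begin{theorem}\label{thmA}
Let $f:\xx\to C$ be a fibration with an odd involution, and let $\nu=\nu(\xx)$.
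\begin{enumerate}
\item For all quadratic characters $\chi$, with at most $\nu^2$ exceptions, the following holds. If $L_2(\xx^\chi,s)$ is meromorphic near $s=2$, then $\xx^\chi$ satisfies Conjecture \ref{conjT} and \eqref{An}. If it is meromorphic near the whole line $\Re(s)=2$, then it has no zero and no other pole on that line, and $\xx^\chi$ satisfies \eqref{Taub}.
\item Unconditionally, for every finite set $\Xi$ of quadratic characters,
\[
\limsup_{T\to\infty}\ \sum_{\chi\in\Xi}\bigl(M(\xx^\chi,T)-r(\xx^\chi)\bigr)^2\le\nu^2 .
\]
\end{enumerate}
\end{theorem}

The bound in (2) does not depend on $\Xi$. For large $T$, the rank is therefore the integer nearest to $M(\xx^\chi,T)$ for all $\chi\in\Xi$ but at most $4\nu^2$.

The second theorem needs no involution. A \emph{family of fibrations} is a diagram $\mathcal Y\to\mathcal C\to U$, where $U$ is a dense open subset of $\mathbb A^m_k$ with $m\ge1$, the schemes $\mathcal Y$ and $\mathcal C$ are smooth and projective over $U$, and each fibre $\xx_u\to C_u$ is a fibration. It has \emph{no fixed transcendental part} if the classes of $H^2(\xx_u(\cc),\qq)$ invariant under $\pi_1(U(\cc),u)$ are all of type $(1,1)$. This holds, for instance, when $\mathcal Y$ is unirational (Proposition \ref{nofix}). Let $\bb(H)$ be the set of $u\in\ok^m$ whose coordinates have all their conjugates bounded by $H$. Thus $\#\bb(H)\asymp H^{mn}$.

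\begin{theorem}\label{thmB}
Consider a family of fibrations with no fixed transcendental part.
\begin{enumerate}
\item For all $u\in\bb(H)$, with $o(H^{mn})$ exceptions, if $\xx_u$ is automorphic then it satisfies Conjecture \ref{conjT}, \eqref{An} and \eqref{Taub}.
\item If automorphy is replaced by the weak Riemann hypothesis $R(\delta,A)$, for fixed $\delta$ and $A$, the same holds with $O(H^{mn-n/2}\log H)$ exceptions.
\item Unconditionally, if $\varepsilon>0$ and $T_0(\varepsilon)\le T\le H^{n/2}$, then
$|M(\xx_u,T)-r(\xx_u)|\le\varepsilon$ for all $u\in\bb(H)$, with $O_\varepsilon(H^{mn}T^{-1}\log T)$ exceptions.
\end{enumerate}
\end{theorem}

The two hypotheses are defined in Section \ref{sec2}. In (3), the set $S$ consists of the primes dividing $D(u)$, for a polynomial $D$ fixed in Section \ref{sec3}. Implied constants depend on the family.

\begin{remark}
Nagao \cite{Na} proposed \eqref{Taub} for elliptic curves over $\qq(t)$, and Rosen and Silverman \cite{RS} related it to Conjecture \ref{conjT}. Their result was extended to higher genus in \cite{HP}, and to higher dimension by Wazir \cite{Wa} and by Hindry, Pacheco and Wazir \cite{HPW}. All these theorems assume the Tate conjecture, and it is still in this form that they are applied (see \cite{CIMP}). Kim \cite{Ki} treated certain twist families by means of the Sato--Tate conjecture. Cowan \cite{Co} averaged Nagao's sums over families, as a heuristic for the typical rank.
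\end{remark}

\begin{remark}
Theorem \ref{thmA} rests on Bessel's inequality applied to orders of zeros and poles. Arguments of this kind appear in \cite[\S2.1]{De2}, in Foote--Murty \cite{FM} and in Kaczorowski--Perelli \cite{KP}. Sarnak, Shin and Templier \cite{SST} observed that, under the Riemann hypothesis, the averages of a family at small primes control the poles of almost all its $L$-functions. Part (2) of Theorem \ref{thmB} is a quantitative form of their observation in our setting, and part (3) is the underlying variance estimate. The main point is part (1), where no zero-free region is assumed. There we combine a zero density estimate of Thorner and Zaman \cite{TZ} with the fact that a cusp form of large conductor can occur in few members of the family.
\end{remark}

\section{The Langlands conjecture and the Tate conjecture}\label{sec2}

In this section we state the hypotheses of Theorem \ref{thmB}, explain why they do not formally contain the Tate conjecture, and indicate what remains open.

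Let $V_\ell(\xx)$ be the orthogonal complement of $\ns(\xbar)\otimes\ql$ in $H^2(\xbar,\ql(1))$. It has dimension $\nu=\nu(\xx)$. If $\pp\nmid\ell$ is a prime of good reduction, then by Deligne's theorem
\[
P_\pp(z)=\det(1-zF_\pp\mid V_\ell(\xx))=1-\lambda_\pp z+\cdots
\]
lies in $\qq[z]$, does not depend on $\ell$, and has its roots on the unit circle. In particular $|\lambda_\pp|\le\nu$. With all products taken over the primes of good reduction, we have
\begin{equation}\label{factor}
L_2(\xx,s+1)=L(\ns(\xbar),s)\,\Ltr(\xx,s),\qquad \Ltr(\xx,s)=\prod_\pp P_\pp(\qp^{-s})^{-1}.
\end{equation}
The first factor is an Artin $L$-function. It is meromorphic, has a pole of order $\rk\ns(\xbar)^{G_k}$ at $s=1$, and has no other pole and no zero on $\Re(s)=1$ \cite[Proposition 4.2]{HP}.

\begin{definition}\label{defA}
The surface $\xx$ is \emph{automorphic} if there is an isobaric sum $\Pi=\pi_1\boxplus\dots\boxplus\pi_h$ of unitary cuspidal representations of groups $\mathrm{GL}_{d_i}(\mathbb A_k)$, with $\sum d_i=\nu$, such that:
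\begin{enumerate}
\item[(a)] at each prime $\pp$ of good reduction, $\Pi$ is unramified and has Euler factor $P_\pp(\qp^{-s})^{-1}$;
\item[(b)] at each prime $\pp$, the conductor exponent of $\Pi$ is that of $V_\ell(\xx)$, where for definiteness $\ell=3$ if $\pp\nmid3$ and $\ell=5$ otherwise;
\item[(c)] at each infinite place, the restriction to $\cc^\times$ of the Langlands parameter of $\Pi$ is a sum of characters $(z/\bar z)^j$ with $j\in\{-1,0,1\}$.
\end{enumerate}
\end{definition}

Langlands' reciprocity conjecture, with its usual local compatibilities, predicts that every surface is automorphic. Condition (c) records the possible Hodge types.

\begin{definition}\label{defR}
Let $0<\delta\le1/2$ and $A>0$, and let $N_\xx$ be the product of the norms of the primes of bad reduction. The surface $\xx$ satisfies $R(\delta,A)$ if, for some integer $e$, the function
\[
G(s)=\Bigl(\frac{s-1}{s+1}\Bigr)^e\Ltr(\xx,s)
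\]
extends holomorphically to $\Re(s)>1-\delta$, with $0<|G(s)|\le\bigl(N_\xx(2+|s|)\bigr)^A$ there.
\end{definition}

The upper bound is the convexity bound which comes with the conjectural functional equation \cite{Se1}. No assumption is made on the value of $e$.

Suppose that $\xx$ is automorphic. By (c), the central character of each $\pi_i$ is trivial on the diagonally embedded positive reals. If $\pi_i$ is not the trivial character, then $L(\pi_i,s)$ is entire, and by Jacquet and Shalika \cite{JS} it does not vanish on $\Re(s)\ge1$. Hence $\Ltr(\xx,s)$ has no zero on $\Re(s)=1$, and its only possible pole there is $s=1$, of order
\[
e=\#\{i:\pi_i\text{ is trivial}\}.
\]
Conjecture \ref{conjT} asserts that $e=0$. This does not follow formally, even if $V_\ell(\xx)$ is known to be irreducible. Indeed, it is not known in general that irreducibility implies cuspidality; see Ramakrishnan \cite{Ra} for results in dimension at most $5$.

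\begin{remark}\label{easy}
There is one easy case. If $P_\pp(1)\neq0$ for a single good prime, then (a) forces $e=0$. This argument is unavailable when every Frobenius has the eigenvalue $1$. That happens whenever $\nu$ is odd and $\det V_\ell(\xx)$ is trivial, and also in Example \ref{exKim}. Theorem \ref{thmB} covers these cases.
\end{remark}

\begin{remark}
One would like \eqref{An} and \eqref{Taub} for every fibration and with no hypothesis. By \cite[Corollaire 5.8]{HP}, this essentially contains the Tate conjecture for all surfaces, and we do not prove it. Our exact formulas still need an analytic hypothesis. In Theorem \ref{thmA} it is weaker than the continuation assumed in \cite{HP} for \eqref{Taub}; in Theorem \ref{thmB} it is stronger. We also do not know that the exceptional sets are empty.
\end{remark}

\section{Geometric tools}\label{sec3}

We first recall what we use from \cite{HP}. Let $Z$ be the $G_k$-set of singular geometric fibres of $f$, and $Z'$ that of their irreducible components. Put $\mw=\bigl(J_X(\bar k(C))/\tau B(\bar k)\bigr)\otimes\qq$. It is an Artin representation, and $\dim\mw^{G_k}=r(\xx)$.

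\begin{lemma}[Hindry--Pacheco]\label{HPlem}
In the representation ring of $G_k$,
\begin{equation}\label{ST}
\mw=\ns(\xbar)\otimes\qq-\qq^2-\qq[Z']+\qq[Z].
\end{equation}
For $\pp\notin S$, if $m_c$ is the number of geometric components of $\xx_{\pp,c}$ defined over $\kp$, then
\begin{equation}\label{exact}
-A_\pp^*(\xx)=\tr\bigl(F_\pp\mid H^2(\xbar,\ql(1))\bigr)-2-\sum_{c\in C(\kp)}(m_c-1)-\frac{a_\pp(B)}{\qp}.
\end{equation}
Consequently
\begin{equation}\label{basic}
-A_\pp^*(\xx)=\tr(F_\pp\mid\mw)+\lambda_\pp+O(\qp^{-1/2}).
\end{equation}
\end{lemma}

\begin{proof}
The first identity is the Shioda--Tate formula \cite[Lemme 3.7 and Proposition 3.8]{HP}. For the second, compare the Lefschetz formula for $\#\xx(\kp)$ with the sum over the fibres. One uses $\#\xx_{\pp,c}(\kp)=1-a_\pp(\xx_{\pp,c})+m_c\qp$ and $a_\pp(\xx)=a_\pp(C)+a_\pp(B)$ \cite[Lemme 3.2 and Proposition 3.3]{HP}. For almost all $\pp$, the sum of the $m_c-1$ is the trace of $F_\pp$ on $\qq[Z']-\qq[Z]$. Since $|a_\pp(B)|\le2g\qp^{1/2}$, this gives \eqref{basic}.
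\end{proof}

\begin{lemma}\label{twist}
If $\sigma$ is an odd involution, then $V_\ell(\xx^\chi)\cong V_\ell(\xx)\otimes\chi$.
\end{lemma}

\begin{proof}
The $\sigma$-invariant part of $H^2(\xx(\cc),\qq)$ is of type $(1,1)$, so it is spanned by divisors. Thus $\sigma=-1$ on $V_\ell(\xx)$. Twisting multiplies the action of $\gamma\in G_k$ by $\sigma$ exactly when $\chi(\gamma)=-1$.
\end{proof}

\begin{lemma}\label{cond}
The exponents in Definition \ref{defA}(b) are bounded by a constant $a=a(k,\nu)\ge1$.
\end{lemma}

\begin{proof}
The tame part is at most $\nu$. The Swan conductor is that of the reduction modulo $\ell$ of a stable lattice \cite{Se1}. It vanishes unless the residue characteristic divides $\#\mathrm{GL}_\nu(\mathbb F_\ell)$. For each of the finitely many remaining primes, $k_\pp$ has only finitely many extensions of degree at most $\#\mathrm{GL}_\nu(\mathbb F_\ell)$.
\end{proof}

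We now turn to a family $\mathcal Y\to\mathcal C\to U$, and fix $\ell$. By spreading out, we can choose a nonzero polynomial $D\in\ell\,\ok[u_1,\dots,u_m]$ such that, over
\[
\mathcal U=\operatorname{Spec}\ok[u_1,\dots,u_m][1/D],
\]
the family extends to a smooth projective family of fibrations, whose singular fibres and their geometric components are parametrized by finite \'etale covers of $\mathcal U$. We shrink $U$ to $\mathcal U_k$, which discards $O(H^{mn-n})$ points of $\bb(H)$.

Let $\mathcal P$ and $\mathcal P'$ be the permutation sheaves of these two covers. Let $\mathcal H$ be the lisse sheaf on $\mathcal U$ with stalks $H^2(\xbar_u,\ql(1))$; it is pure of weight $0$. Let $\Gamma$ and $\Gamma^{\mathrm g}$ be the images of $\pi_1(U)$ and $\pi_1(U_{\bar k})$ in the representation $\mathcal H\oplus\mathcal P\oplus\mathcal P'$.

Call $u\in U(k)$ \emph{generic} if the induced map $G_k\to\Gamma$ is surjective. As $\Gamma$ is an $\ell$-adic Lie group, the other points form a thin set \cite[\S10.6]{Se2}. By Cohen's theorem \cite[\S13.1]{Se2},
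\begin{equation}\label{thin}
\#\{u\in\bb(H):u\text{ is not generic}\}\ll H^{mn-n/2}\log H .
\end{equation}
The argument of the next proof goes back to Terasoma \cite{Te} and Andr\'e \cite{An}.

\begin{proposition}\label{split}
There is an orthogonal decomposition $\mathcal H=\mathcal N\oplus\mathcal V$ into lisse sheaves with rational Frobenius traces, such that $\mathcal N$ has finite monodromy and, for every generic $u$,
\[
\mathcal N_u=\ns(\xbar_u)\otimes\ql,\qquad\mathcal V_u=V_\ell(\xx_u).
\]
If the family has no fixed transcendental part, then $\mathcal V$ has no coinvariants under $\Gamma^{\mathrm g}$.
\end{proposition}

\begin{proof}
Let $u$ be generic. The subspace $\ns(\xbar_u)\otimes\ql$ is stable under $G_k$, hence under $\Gamma$. The group $\Gamma$ acts on it through a finite quotient, with rational character. It therefore defines a lisse subsheaf $\mathcal N^{(u)}$ of $\mathcal H$.

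On a connected finite \'etale cover of $U_\cc$, the classes of $\ns(\xbar_u)$ extend to flat sections of the rational cohomology of the fibres. These are of type $(1,1)$ at one point, hence everywhere by the theorem of the fixed part \cite[\S4.1]{De1}. By Lefschetz's theorem, $\mathcal N^{(u)}_v\subset\ns(\xbar_v)\otimes\ql$ for all $v\in U(k)$. By symmetry, $\mathcal N=\mathcal N^{(u)}$ does not depend on the generic point $u$. The cup product is nondegenerate on $\mathcal N$, and we put $\mathcal V=\mathcal N^\perp$.

The image of $\pi_1(U(\cc))$ is dense in $\Gamma^{\mathrm g}$. So, if there is no fixed transcendental part, the $\Gamma^{\mathrm g}$-invariants of $\mathcal H_u$ are spanned by divisors and lie in $\mathcal N_u$. Thus $\mathcal V$ has no invariants. Being self-dual, it has no coinvariants.
\end{proof}

Let $\mathcal F$ be one of the sheaves $\ql,\mathcal P,\mathcal P',\mathcal N,\mathcal V$, or a $\mathbb Z$-linear combination of them. For $v\in\kp^m$, let $t_\pp(\mathcal F,v)$ be the trace of Frobenius on $\mathcal F$ at $v$ if $D(v)\ne0$, and $0$ otherwise. These numbers are uniformly bounded. Let $\bar t_\pp(\mathcal F)$ be their mean over $\kp^m$.

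\begin{lemma}\label{mean}
For almost all $\pp$, we have $\bar t_\pp(\mathcal F)=\tr(F_\pp\mid\mathcal F_{\Gamma^{\mathrm g}})+O(\qp^{-1/2})$.
\end{lemma}

\begin{proof}
We may assume that $\mathcal F$ is a sheaf. Its direct images with compact support on $\operatorname{Spec}\ok[1/\ell]$ are constructible, hence lisse outside finitely many primes. The one in degree $2m$ has generic stalk $\mathcal F_{\Gamma^{\mathrm g}}(-m)$. In degree $i$, the eigenvalues of $F_\pp$ have absolute value at most $\qp^{i/2}$ \cite[Th\'eor\`eme 3.3.1]{De2}. The trace formula gives the result.
\end{proof}

\section{Proof of Theorems \ref{thmA} and \ref{thmB}}

Both proofs use the following criterion, which restates the argument of \cite{RS,HP}.

\begin{proposition}\label{crit}
For every fibration,
\begin{equation}\label{defect}
M(\xx,T)-r(\xx)=\frac1T\sum_{\qp\le T}\lambda_\pp\log\qp+o(1).
\end{equation}
If $\Ltr(\xx,s)$ is holomorphic and nonzero at $s=1$, then Conjecture \ref{conjT} and \eqref{An} hold. If this is so on the whole line $\Re(s)=1$, then \eqref{Taub} holds too.
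\end{proposition}

\begin{proof}
By Chebotarev's theorem, the term $\tr(F_\pp\mid\mw)$ of \eqref{basic} contributes $r(\xx)$ to each of the limits \eqref{An} and \eqref{Taub}. The error term contributes $0$. This gives \eqref{defect}.

The series $\sum\lambda_\pp\qp^{-s}\log\qp$ differs from $-\Ltr'/\Ltr$ by a function holomorphic on $\Re(s)>1/2$. Together with \eqref{factor}, this gives the second assertion. For the last one, apply the Wiener--Ikehara theorem to $\sum(\nu+\lambda_\pp)\qp^{-s}\log\qp$, whose coefficients are nonnegative, and use the prime ideal theorem.
\end{proof}

\begin{proposition}\label{bessel}
Let $\xx$ be any smooth projective surface, and put $\Ltr(\xx,\chi,s)=\prod_\pp P_\pp(\chi(\pp)\qp^{-s})^{-1}$. Let $\Omega$ be the set of pairs $(\chi,t)$, with $\chi$ quadratic and $t$ real, for which this function is meromorphic near $1+it$. Then
\[
\sum_{(\chi,t)\in\Omega}\Bigl(\ord_{s=1+it}\Ltr(\xx,\chi,s)\Bigr)^2\le\nu(\xx)^2 .
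\]
\end{proposition}

\begin{proof}
For a bounded function $h$ on primes, put
\[
\langle h\rangle=\lim_{s\to1^+}\Bigl(\log\frac1{s-1}\Bigr)^{-1}\sum_\pp h(\pp)\qp^{-s}
\]
when the limit exists. For $(\chi,t)\in\Omega$, let $e(\chi,t)$ be the negative of the order in the statement. Taking the logarithm of the Euler product, we find
\[
\langle\lambda_\pp\chi(\pp)\qp^{-it}\rangle=e(\chi,t).
\]
Hecke $L$-functions of finite order characters have no zero on $\Re(s)=1$, and no pole there except that of $\zeta_k$. So $\langle\chi\chi'(\pp)\qp^{-i(t-t')}\rangle$ is $1$ if $(\chi,t)=(\chi',t')$, and $0$ otherwise.

Let $\Omega_0\subset\Omega$ be finite, and set
\[
Q(\pp)=\sum_{\Omega_0}e(\chi,t)\chi(\pp)\qp^{-it},\qquad E=\sum_{\Omega_0}e(\chi,t)^2 .
\]
Then $\langle\lambda Q\rangle=E=\langle|Q|^2\rangle$. Since $|\lambda_\pp|\le\nu$, the Cauchy--Schwarz inequality gives $E\le\nu\sqrt E$.
\end{proof}

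\begin{proof}[Proof of Theorem \ref{thmA}]
Call $\chi$ exceptional if some pair $(\chi,t)\in\Omega$ has nonzero order. Orders are integers, so there are at most $\nu^2$ exceptional characters. By Lemma \ref{twist}, the functions $\Ltr(\xx^\chi,s)$ and $\Ltr(\xx,\chi,s)$ differ by finitely many Euler factors, which have neither zeros nor poles on $\Re(s)=1$.

Suppose that $\chi$ is not exceptional and that $L_2(\xx^\chi,s)$ is meromorphic near $2+it$. Then $(\chi,t)\in\Omega$ by \eqref{factor}, so $\Ltr(\xx^\chi,s)$ is holomorphic and nonzero at $1+it$. Part (1) now follows from \eqref{factor} and Proposition \ref{crit}.

For (2), put $y_\chi=T^{-1}\sum_{\qp\le T}\lambda_\pp\chi(\pp)\log\qp$ and $Y=\sum_{\chi\in\Xi}y_\chi^2$. By the Cauchy--Schwarz inequality and Chebotarev's theorem,
\begin{align*}
Y&=\frac1T\sum_{\qp\le T}\lambda_\pp\Bigl(\sum_\chi y_\chi\chi(\pp)\Bigr)\log\qp\\
&\le(\nu+o(1))\Bigl(\frac1T\sum_{\qp\le T}\Bigl(\sum_\chi y_\chi\chi(\pp)\Bigr)^2\log\qp\Bigr)^{1/2}
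=(\nu+o(1))\sqrt Y .
\end{align*}
We conclude by applying \eqref{defect} to each $\xx^\chi$.
\end{proof}

For Theorem \ref{thmB} we need two counting lemmas. The first is a standard form of the large sieve.

\begin{lemma}\label{sieve}
\begin{enumerate}
\item If $\Nm\mathfrak a\le H^n$, a proportion $\omega$ of the classes of $(\ok/\mathfrak a)^m$ contains $O(\omega H^{mn})$ points of $\bb(H)$.
\item If $2\le x\le H^{n/2}$ and the $c_\pp$ are bounded real numbers, then
\[
\sum_{u\in\bb(H)}\Bigl(\frac1x\sum_{\qp\le x}c_\pp\bigl(t_\pp(\mathcal F,u)-\bar t_\pp(\mathcal F)\bigr)\log\qp\Bigr)^2\ll H^{mn}\frac{\log x}x .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a Schwartz function $w\ge0$ on $(k\otimes\mathbb R)^m$ which is at least $1$ on the unit box, and whose Fourier transform is supported in a sufficiently small neighbourhood of $0$. Let $\mathfrak d$ be the different of $k$. If $\Nm\mathfrak a\le H^n$, every nonzero element of $(\mathfrak a\mathfrak d)^{-1}$ has a conjugate of absolute value at least $\Nm\mathfrak d^{-1/n}H^{-1}$. So only the zero frequency contributes to Poisson's formula. For every function $\Phi$ on $(\ok/\mathfrak a)^m$, with mean $\bar\Phi$, we get
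\[
\sum_{u\in\ok^m}w(u/H)\Phi(u)=c_wH^{mn}\bar\Phi ,
\]
where $c_w$ is a constant. This gives (1).

For (2), insert the weight $w(u/H)$, extend the sum to $\ok^m$ and expand the square. The terms with $\pp\neq\pp'$ have mean zero by the Chinese remainder theorem. The others contribute $O\bigl(H^{mn}x^{-2}\sum_{\qp\le x}\log^2\qp\bigr)$.
\end{proof}

\begin{lemma}\label{divis}
Let $d=\max(1,\deg D)$. Uniformly in the squarefree ideal $\mathfrak r$,
\[
\#\{u\in\bb(H):D(u)\ne0,\ \mathfrak r\mid D(u)\}\ll H^{mn}\,\Nm\mathfrak r^{-1/(4d)}.
\]
\end{lemma}

\begin{proof}
We may assume that $H$ is large and that the set is nonempty, so that $\Nm\mathfrak r\ll H^{nd}$. The polynomial $D$ vanishes on a proportion $O(1/\qp)$ of $\kp^m$, hence on a proportion $O(\Nm\mathfrak r^{-1/2})$ of $(\ok/\mathfrak r)^m$. By Lemma \ref{sieve}(1), this settles the case $\Nm\mathfrak r\le H^n$.

Otherwise it suffices to prove the bound $O(H^{mn-n/4})$. If $\mathfrak r$ has a divisor with norm in $(H^{n/2},H^n]$, apply the previous estimate to that divisor. If not, $\mathfrak r$ has a prime factor $\pp$ with $\qp>H^n$. Two distinct integers congruent modulo $\pp$ then differ by more than $H$ at some infinite place. So each class modulo $\pp$ contains $O(1)$ of the possible values of a coordinate of $u$. Since $D\not\equiv0\bmod\pp$, induction on the number of variables gives $O(H^{mn-n})$ solutions of $D(u)\equiv0\bmod\pp$ in $\bb(H)$.
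\end{proof}

Let $\mathfrak F_j$ be the set of unitary cuspidal representations of $\mathrm{GL}_j(\mathbb A_k)$ whose central character is trivial on the positive reals. Write $C(\pi)$ for the analytic conductor, and $\varrho=\beta+i\gamma$ for the nontrivial zeros of $L(\pi,s)$, counted with multiplicity.

\begin{proposition}[Thorner--Zaman {\cite[Theorem 1.2]{TZ}}]\label{TZ}
For $Q,T\ge1$ and $0\le\theta\le1$,
\[
\sum_{\substack{\pi\in\mathfrak F_j\\ C(\pi)\le Q}}\#\{\varrho:\beta>1-\theta,\ |\gamma|\le T\}\ll_{j,n}(QT^n)^{10^7j^4\theta}.
\]
\end{proposition}

\begin{corollary}\label{domin}
Given $\nu\ge1$ and $\eta>0$, there is $\theta\in(0,1/2)$ such that the sums
\[
\Theta_\pi(x)=\sum_{\beta>1-\theta}\frac{x^{\beta-1}}{1+|\gamma|}
\qquad\text{satisfy}\qquad
\lim_{x\to\infty}\ \sum_{j\le\nu}\ \sum_{\pi\in\mathfrak F_j}C(\pi)^{-\eta}\,\Theta_\pi(x)=0 .
\]
\end{corollary}

\begin{proof}
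Choose $\theta$ with $10^7\nu^4\theta\le\min(\eta/2,1/(2n))$. At $x=1$, the terms with $C(\pi)\asymp Q$ and $1+|\gamma|\asymp T$ contribute $O(Q^{-\eta/2}T^{-1/2})$. Summing over powers of $2$, we see that the series converges at $x=1$. Every zero has $\beta<1$ by \cite{JS}, so the limit is $0$ by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
By \eqref{thin}, we need only consider generic $u$. For these, $\nu(\xx_u)$ is the rank $\nu$ of $\mathcal V$.

\smallskip
\emph{Part (3).} Put $\mathcal W=\mathcal N-\ql^2-\mathcal P'+\mathcal P$. By \eqref{exact}, uniformly in $u$ and in $\pp\nmid D(u)$,
\[
-A_\pp^*(\xx_u)=t_\pp(\mathcal V+\mathcal W,u)+O(\qp^{-1/2}).
\]
Proposition \ref{split} and Lemma \ref{mean} give
\[
\bar t_\pp(\mathcal V+\mathcal W)=\tr(F_\pp\mid\mathcal W_{\Gamma^{\mathrm g}})+O(\qp^{-1/2}).
\]
Here $\mathcal W_{\Gamma^{\mathrm g}}$ is a fixed virtual Artin representation of $G_k$. It contains the trivial representation with multiplicity $r_0=\dim\mathcal W^\Gamma$. Hence
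\[
\frac1T\sum_{\qp\le T}\bar t_\pp(\mathcal V+\mathcal W)\log\qp\longrightarrow r_0 .
\]
For generic $u$, formula \eqref{ST} gives $r(\xx_u)=r_0$. Part (3) follows from Lemma \ref{sieve}(2), with $x=T$, and Chebyshev's inequality.

\smallskip
For the other two parts we may assume $\nu\ge1$. Put $x=H^{n/2}$. Fix a smooth function $\phi\ge0$ of integral $1$, compactly supported in $(1/2,1)$. Its Mellin transform $\tilde\phi$ is entire, decays rapidly in vertical strips, and satisfies $\tilde\phi(1)=1$. Set
\[
\Psi(u)=\frac1x\sum_\pp t_\pp(\mathcal V,u)\,\phi(\qp/x)\log\qp .
\]
Since $\bar t_\pp(\mathcal V)=O(\qp^{-1/2})$, Lemma \ref{sieve}(2) gives
\begin{equation}\label{var}
\sum_{u\in\bb(H)}\Psi(u)^2\ll H^{mn-n/2}\log H .
\end{equation}
For an Euler product $L$, write
\[
I(L)=\frac1{2\pi i}\int_{\Re(s)=2}-\frac{L'}{L}(s)\,\tilde\phi(s)\,x^{s-1}\,ds .
\]
Under either hypothesis, $\Ltr(\xx_u,s)$ is holomorphic and nonzero on $\Re(s)=1$ away from $s=1$. Let $e(u)=-\ord_{s=1}\Ltr(\xx_u,s)$. The Euler product shows that $|e(u)|\le\nu$. By Proposition \ref{crit}, it remains to count the $u$ with $e(u)\neq0$.

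\smallskip
\emph{Part (2).} By Mellin inversion, $\Psi(u)$ and $I(\Ltr)$ differ only through higher prime powers and primes dividing $D(u)$. These contribute $O(x^{-1/2}\log H)$.

Let $G$ be as in Definition \ref{defR}, and note that $N_{\xx_u}\le|\Nm D(u)|\ll H^{nd}$. Apply the Borel--Carath\'eodory inequality to $\log G$ on discs centred at $2+it$. We obtain
\[
\frac{G'}{G}(s)\ll\log\bigl(H(2+|s|)\bigr)\qquad(1-\delta/2\le\Re(s)\le2).
\]
Moving the contour to $\Re(s)=1-\delta/2$ gives $\Psi(u)=e(u)+O(x^{-\delta/2}\log H)$. For large $H$, the condition $e(u)\ne0$ thus implies $|\Psi(u)|\ge1/2$, and \eqref{var} gives the result.

\smallskip
\emph{Part (1).} Let $\mathcal A$ be the set of generic $u\in\bb(H)$ for which $\xx_u$ is automorphic, say with $\Pi_u=\boxplus_i\pi_i$. Each $\pi_i$ lies in some $\mathfrak F_j$ with $j\le\nu$. Its archimedean parameters lie in a fixed finite set, by (c). If $\mathfrak r_i$ is the product of the primes at which it ramifies, then (a), (b) and Lemma \ref{cond} give
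\[
\mathfrak r_i\mid D(u),\qquad C(\pi_i)\ll\Nm\mathfrak r_i^{\,a}\ll H^{and}.
\]
Put $\eta=1/(4ad)$. By Lemma \ref{divis}, for every cuspidal $\pi$,
\begin{equation}\label{rare}
\#\{u\in\mathcal A:\pi\text{ occurs in }\Pi_u\}\ll H^{mn}\,C(\pi)^{-\eta}.
\end{equation}
Let $\theta$ be given by Corollary \ref{domin}.

The local parameters of $\pi_i$ have absolute value $1$ at $\pp\nmid D(u)$, and at most $\qp^{1/2}$ at the other primes \cite[\S2.1]{TZ}. Since $\sum_{\pp\mid D(u)}\log\qp\ll\log H$, Mellin inversion gives
\[
\Psi(u)=\sum_iI(L(\pi_i,\cdot))+O(x^{-1/2}\log H).
\]
Each of the $e(u)$ trivial constituents contributes $I(\zeta_k)=1+o(1)$.

For a nontrivial constituent $\pi$, move the contour to $\Re(s)=-1/2$. The functional equation gives $L'/L\ll\log\bigl(C(\pi)(2+|s|)\bigr)$ on that line, and the trivial zeros at $s=0$ contribute $O(1/x)$. We obtain the explicit formula
\[
I(L(\pi,\cdot))=-\sum_\varrho\tilde\phi(\varrho)\,x^{\varrho-1}+O(x^{-1}\log H).
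\]
There are $O\bigl(\log(C(\pi)(2+|t|))\bigr)$ zeros with $|\gamma-t|\le1$ \cite[Proposition 5.7]{IK}. Hence the zeros with $\beta\le1-\theta$ contribute $O(x^{-\theta}\log H)$, and the others contribute $O(\Theta_\pi(x))$. Altogether, for large $H$,
\[
0\le e(u)\ll|\Psi(u)|+\sum_i\Theta_{\pi_i}(x)+x^{-\theta}\log H .
\]

We sum over $u\in\mathcal A$. For the first term we use \eqref{var} and the Cauchy--Schwarz inequality. For the second we use \eqref{rare}, noting that a given $\pi$ occurs at most $\nu$ times in $\Pi_u$. This yields
\[
\frac1{H^{mn}}\sum_{u\in\mathcal A}e(u)\ll\Bigl(\frac{\log H}{x}\Bigr)^{1/2}+\sum_{j\le\nu}\sum_{\pi\in\mathfrak F_j}C(\pi)^{-\eta}\,\Theta_\pi(x)+x^{-\theta}\log H .
\]
The right side tends to $0$ by Corollary \ref{domin}. As the $e(u)$ are nonnegative integers, all but $o(H^{mn})$ of them vanish.
\end{proof}

\section{Examples}

The geometric hypothesis of Theorem \ref{thmB} is usually easy to check.

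\begin{proposition}\label{nofix}
A family has no fixed transcendental part in each of the following cases:
\begin{enumerate}
\item the total space $\mathcal Y$ is unirational over $\cc$;
\item the members have geometric genus $1$ and the period map is not constant.
\end{enumerate}
\end{proposition}

\begin{proof}
By \cite[\S4.1]{De1}, the invariant classes are the restrictions of classes on a smooth compactification of $\mathcal Y$, and they form a constant Hodge structure. In case (1), the compactification has no holomorphic $2$-form. In case (2), a nonzero invariant class of type $(2,0)$ would span $H^{2,0}$ of every member, and the period map would be constant.
\end{proof}

In the examples below, a family is obtained by spreading out the minimal regular model of the generic equation over an open subset of the space of coefficients.

\begin{example}
Take $k=\qq$, fix $d_1\ge3$ and $d_2\ge1$, and consider the curves
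\[
c\,y^2=F(x,t),\qquad\deg_xF\le d_1,\quad\deg_tF\le d_2,
\]
over $\qq(t)$, where $c$ and the coefficients of $F$ are integers bounded by $H$. Apart from a proportion $O(1/H)$ of the $F$, the surfaces belong to one smooth family, so $\nu$ is bounded. The involution $y\mapsto-y$ has a rational quotient, so it is odd.

For each $F$, Theorem \ref{thmA} excludes at most $\nu^2$ square classes of $c$, and each class contains at most $\sqrt H$ of the values considered. Therefore, \emph{apart from a proportion $O(H^{-1/2})$ of these equations, the meromorphic continuation of $L_2$ to the line $\Re(s)=2$ implies the Tate conjecture and both forms of Nagao's conjecture.} For $d_1=3$, this is Nagao's original setting.
\end{example}

\begin{example}
Both theorems apply to fibrations of large rank. Let $P\in k[x]$ be monic of degree $2g+1$, with distinct roots in $k$. Shioda's curve $y^2=P(x)+t^2$ defines a rational surface and has rank $2g$ over $k(t)$ \cite[Exemple 5.6]{HP}. Its base changes have rank at least $2g$.

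First pull it back to the curve $c\,z^2=R(t)$, where $R$ is separable of any positive degree. The involution $z\mapsto-z$ has a rational quotient, so Theorem \ref{thmA} applies as $c$ varies.

Next consider $y^2=P(x)+R(t)^2$, where $R$ varies among the polynomials of a given positive degree. We may take the value $R(t)$ as a coordinate in place of the constant coefficient of $R$. The total space is then seen to be rational, so Theorem \ref{thmB} applies.
\end{example}

\begin{example}\label{exKim}
Let $P$ vary among the separable polynomials of degree $2g+1$, and consider the fibrations
\[
P(t)\,y^2=P(x).
\]
For $g=2$ and $k=\qq$, Kim \cite{Ki} deduced \eqref{Taub} for them from the Sato--Tate conjecture. Let $Y$ be the curve $y^2=P(x)$. The surface is birational to the quotient of $Y\times Y$ by the diagonal hyperelliptic involution. Up to classes of divisors, its $H^2$ is therefore $H^1(Y)\otimes H^1(Y)$.

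The monodromy of $H^1(Y)$ is Zariski dense in $\mathrm{Sp}_{2g}$ \cite{AC}. So the invariants of $H^1(Y)\otimes H^1(Y)$ are spanned by the K\"unneth component of the diagonal, which is algebraic. Theorem \ref{thmB} thus applies in every genus. When the Jacobian of $Y$ has geometric endomorphism ring $\mathbb Z$, every $P_\pp$ vanishes at $1$ to order at least $2g-1$, and Remark \ref{easy} gives nothing.
\end{example}

We close with two consequences for the Tate conjecture itself.

\begin{corollary}
Let $d\ge4$. If the smooth surfaces of degree $d$ in $\mathbb P^3_k$ are automorphic, then Conjecture \ref{conjT} holds for almost all of them, ordered by the size of their integral coefficients.
\end{corollary}

\begin{proof}
Blow up the intersection with a fixed line. The pencil of planes through that line gives a family of fibrations over an open subset of the space of coefficients, and its total space is rational. Blowing up points does not change $V_\ell$, so Theorem \ref{thmB}(1) applies.
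\end{proof}

\begin{corollary}
Let $f:\xx\to C$ be any fibration satisfying over $k$ the hypotheses under which \cite{HP} proves \eqref{Taub}. For all quadratic extensions $k'/k$ but at most $\nu(\xx)^2$, the meromorphic continuation of $L_2(\xx_{k'},s)$ to the line $\Re(s)=2$ implies Conjecture \ref{conjT}, \eqref{An} and \eqref{Taub} over $k'$.
\end{corollary}

\begin{proof}
If $\chi$ is the character of $k'/k$, then $\Ltr(\xx_{k'},s)=\Ltr(\xx,s)\,\Ltr(\xx,\chi,s)$ up to finitely many Euler factors. The first factor is holomorphic and nonzero on $\Re(s)=1$, by hypothesis and \eqref{factor}. Apply Proposition \ref{bessel} to the second factor, and then Proposition \ref{crit} over $k'$.
\end{proof}

\begin{thebibliography}{CIMP}

\bibitem[AC]{AC} N. A'Campo, \emph{Tresses, monodromie et le groupe symplectique}, Comment. Math. Helv. \textbf{54} (1979).

\bibitem[An]{An} Y. Andr\'e, \emph{Pour une th\'eorie inconditionnelle des motifs}, Publ. Math. IH\'ES \textbf{83} (1996).

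\bibitem[CIMP]{CIMP} L. Chen, J. Im, S. J. Miller and D. Pradhan, \emph{On the existence of hyperelliptic curves over $\qq(T)$ with certain Jacobian ranks}, arXiv:2608.13623.

\bibitem[Co]{Co} A. Cowan, \emph{Conjecture: 100\% of elliptic surfaces over $\qq$ have rank zero}, arXiv:2009.08622.

\bibitem[De1]{De1} P. Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES \textbf{40} (1971).

\bibitem[De2]{De2} P. Deligne, \emph{La conjecture de Weil II}, Publ. Math. IH\'ES \textbf{52} (1980).

\bibitem[FM]{FM} R. Foote and V. K. Murty, \emph{Zeros and poles of Artin $L$-series}, Math. Proc. Cambridge Philos. Soc. \textbf{105} (1989).

\bibitem[HP]{HP} M. Hindry and A. Pacheco, \emph{Sur le rang des jacobiennes sur un corps de fonctions}, Bull. Soc. Math. France \textbf{133} (2005). Numbering follows the arXiv version.

\bibitem[HPW]{HPW} M. Hindry, A. Pacheco and R. Wazir, \emph{Fibrations et conjecture de Tate}, J. Number Theory \textbf{112} (2005).

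\bibitem[IK]{IK} H. Iwaniec and E. Kowalski, \emph{Analytic number theory}, Amer. Math. Soc., 2004.

\bibitem[JS]{JS} H. Jacquet and J. Shalika, \emph{A non-vanishing theorem for zeta functions of $\mathrm{GL}_n$}, Invent. Math. \textbf{38} (1976).

\bibitem[KP]{KP} J. Kaczorowski and A. Perelli, \emph{On the prime number theorem for the Selberg class}, Arch. Math. \textbf{80} (2003).

\bibitem[Ki]{Ki} S. Kim, \emph{The Sato--Tate conjecture and Nagao's conjecture}, arXiv:1712.02775.

\bibitem[Na]{Na} K. Nagao, \emph{$\qq(T)$-rank of elliptic curves and certain limit coming from the local points}, Manuscripta Math. \textbf{92} (1997).

\bibitem[Ra]{Ra} D. Ramakrishnan, \emph{Irreducibility and cuspidality}, arXiv:math/0609460.

\bibitem[RS]{RS} M. Rosen and J. H. Silverman, \emph{On the rank of an elliptic surface}, Invent. Math. \textbf{133} (1998).

\bibitem[SST]{SST} P. Sarnak, S. W. Shin and N. Templier, \emph{Families of $L$-functions and their symmetry}, in: Families of automorphic forms and the trace formula, Springer, 2016.

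\bibitem[Se1]{Se1} J.-P. Serre, \emph{Facteurs locaux des fonctions z\^eta des vari\'et\'es alg\'ebriques (d\'efinitions et conjectures)}, S\'eminaire Delange--Pisot--Poitou, 1969/70, expos\'e 19.

\bibitem[Se2]{Se2} J.-P. Serre, \emph{Lectures on the Mordell--Weil theorem}, Vieweg, 1989.

\bibitem[Ta]{Ta} J. Tate, \emph{Algebraic cycles and poles of zeta functions}, in: Arithmetical algebraic geometry, Harper and Row, 1965.

\bibitem[Te]{Te} T. Terasoma, \emph{Complete intersections with middle Picard number $1$ defined over $\qq$}, Math. Z. \textbf{189} (1985).

\bibitem[TZ]{TZ} J. Thorner and A. Zaman, \emph{An unconditional $\mathrm{GL}_n$ large sieve}, Adv. Math. \textbf{378} (2021); arXiv:1906.07717.

\bibitem[Wa]{Wa} R. Wazir, \emph{A local-global summation formula for abelian varieties}, arXiv:math/0302266.

\end{thebibliography}

\end{document}
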